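\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\I}{\mathcal I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}
\title{On the fractional Nirenberg problem on $\mathbb S^n$:\\ the sharp compactness threshold $n-2\sigma=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
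We study compactness for the fractional Nirenberg problem with $C^2$ prescribed curvature in the whole range $n-2\sigma>2$, with no bound on the energy. For $2<n-2\sigma\le4$ we give a necessary and sufficient condition for a priori estimates that are stable under perturbation of the curvature, and we show that it holds on an open dense set. For $n-2\sigma<4$ it covers all Morse functions whose Laplacian is nonzero at the critical points, and the total degree is zero. For $n-2\sigma=4$ some of these Morse functions have a noncompact set of solutions. For $n-2\sigma>4$ blow up for such functions requires unbounded energy, and an open set of curvatures admits solutions of arbitrarily large energy. Li, Tang and Zhou had treated the case $n-2\sigma=2$.
\end{abstract}

\section{Introduction}

Nonlocal elliptic operators enter conformal geometry through a family of covariant operators of real order, which contains the conformal Laplacian and the Paneitz operator \cite{GZ,CG}. On the standard sphere $(\Sn,g_0)$ the operator of order $2\sigma\in(0,n)$ is
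\[
P_\sigma=\frac{\Gamma(B+\frac12+\sigma)}{\Gamma(B+\frac12-\sigma)},\qquad B=\sqrt{-\Delta_{g_0}+\Big(\frac{n-1}2\Big)^2}.
\]
Throughout the paper we write
\[
m=n-2\sigma,\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad c(n,\sigma)=\frac{\Gamma(\frac n2+\sigma)}{\Gamma(\frac n2-\sigma)}.
\]
The fractional Nirenberg problem is to find a metric $v^{4/m}g_0$ with prescribed $\sigma$-curvature, that is, to solve
\begin{equation}\label{main}
P_\sigma v=c(n,\sigma)Kv^p,\qquad v>0\quad\text{on }\Sn.
\end{equation}
For $\sigma=1$ this is the classical problem of prescribing scalar curvature, which is not always solvable \cite{KW}. A degree theory for \eqref{main} requires a priori bounds for all solutions.

For $\sigma=1$, existence and compactness on $\mathbb S^3$ are due to Bahri and Coron \cite{BC}, Chang, Gursky and Yang \cite{CGY}, and Schoen and Zhang \cite{SZ}. Li \cite{Li95,Li96} treated higher dimensions when the flatness order of $K$ at its critical points is at least $n-2$; see \cite{LNW} for a recent refinement at the endpoint. For general $\sigma$, Jin, Li and Xiong \cite{JLX1,JLX} covered flatness orders in $(m,n)$. Li, Tang and Zhou \cite{LTZ1} found the optimal compactness condition and a degree formula for $K\in C^2(\mathbb S^3)$ and $\sigma=1/2$. Their work was extended to $m=2$ in higher dimensions in \cite{LTZ2}, and to flatness orders in $[m,n)$ in \cite{LTWZ}. A Morse function has flatness order $2$, so all these results reach Morse functions only when $m\le2$.

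For Morse functions and $m>2$, the closest work concerns $\sigma=1$. Using moving planes, Chen and Lin \cite{CL1,CL3} developed a priori estimates for flatness orders below $n-2$ and identified the critical order $(n-2)/2$. In particular, compactness and the vanishing of the degree for Morse functions on $\mathbb S^5$, with $\sigma=1$, should be credited to them. They also found solutions of unbounded energy for suitable rotationally symmetric $K$ and $n\ge7$ \cite{CL2}. Wei and Yan \cite{WY} obtained such solutions when $K$ has a sphere of critical points. Blow up with bounded energy was analyzed in \cite{MM,MM2,ABE1}. For $n\ge7$, Ahmedou, Ben Ayed and El Mehdi \cite{ABE2} obtained any given number $N$ of solutions for generic $K$ having two critical points with negative Laplacian, under a pinching condition that depends on $N$.

Here we treat every real $\sigma>0$ with $m>2$. \emph{We assume $m>2$ from now on}, so that $n\ge3$.

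We need some notation. Let $C^2_+$ be the set of positive functions in $C^2(\Sn)$. For $K\in C^2_+$, let $\sM_K$ be the set of solutions of \eqref{main}, let $\sK$ be the set of critical points of $K$, and let $\sK^-=\{q\in\sK:\Delta_{g_0}K(q)<0\}$. Define
\[
\sA=\{K\in C^2_+:\ \Delta_{g_0}K\neq0\text{ on }\sK,\text{ and every }q\in\sK^-\text{ is nondegenerate}\}.
\]
This set is open and dense in $C^2_+$, and $\sK^-$ is finite for $K\in\sA$. Fix $0<\alpha<\min\{1,2\sigma\}$ and put
\[
\mathscr O_R=\{v\in C^{2,\alpha}(\Sn):\ 1/R<v<R,\ \|v\|_{C^{2,\alpha}}<R\}.
\]

\begin{definition}
$\sC$ is the set of $K\in C^2_+$ for which there is $R$ such that $\sM_{K'}\subset\mathscr O_R$ for all $K'$ in a $C^2$ neighborhood of $K$.
\end{definition}

\begin{definition}
Let $m=4$. A solution $v\in\sM_K$ is \emph{resonant} at $q\in\sK^-$ if
\begin{equation}\label{res}
v(q)=-\frac{n-4}{n(n-1)(n-2)}\,\frac{\Delta_{g_0}K(q)}{K(q)^{(n-2)/(n-4)}}.
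\end{equation}
$\sA_0$ is the set of $K\in\sA$ that have no resonant solution.
\end{definition}

A relation of this type between the weak limit and the coefficients is known for Yamabe type equations in dimension six \cite{Dr}. We denote the standard bubbles on $\Rn$ by
\[
U_{a,\la}(x)=\Big(\frac{2\la}{1+\la^2|x-a|^2}\Big)^{m/2},\qquad U=U_{0,1}.
\]

The first theorem describes how solutions can blow up.

\begin{theorem}\label{t1}
Let $K\in\sA$, $K_i\to K$ in $C^2(\Sn)$, $v_i\in\sM_{K_i}$ and $\max v_i\to\infty$. Then $m\ge4$. Along a subsequence, the blow up points form a nonempty set $\mathscr S\subset\sK^-$. For $q\in\mathscr S$, let $u_i$ represent $v_i$ in stereographic coordinates centered at the critical point of $K_i$ near $q$.
\begin{enumerate}[(i)]
\item If $m=4$, then $u_i\le C(U_{0,\la_i}+1)$ near $0$ for some $\la_i\to\infty$. Moreover $v_i\to v$ locally uniformly in $\Sn\setminus\mathscr S$, where $v\in\sM_K$ is resonant at every point of $\mathscr S$.
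\item If $m>4$, then for every $j\ge1$ there are $\la_{j,i}\to\infty$ such that $\la_{j+1,i}/\la_{j,i}^{1-4/m}$ has a positive limit and
\[
\la_{j,i}^{-m/2}u_i(\cdot/\la_{j,i})\to K(q)^{-1/(p-1)}U\quad\text{locally uniformly in }\Rn\setminus\{0\}.
\]
In particular $\int_{\Sn}v_i^{p+1}\to\infty$.
\end{enumerate}
\end{theorem}

The second theorem is the optimal compactness result.

\begin{theorem}\label{t2}
If $2<m<4$, then $\sC=\sA$. If $m=4$, then $\sC=\sA_0$. If $m>4$, then $\sC\subset\sA$.
\end{theorem}

The third theorem gives the total degree.

\begin{theorem}\label{t3}
Let $2<m<4$ and $K\in\sA$. For all large $R$, the Leray--Schauder degree satisfies
\[
\deg_{C^{2,\alpha}}\big(v-c(n,\sigma)P_\sigma^{-1}(Kv^p),\mathscr O_R,0\big)=0.
\]
\end{theorem}

The last two theorems show what happens at and above the threshold.

\begin{theorem}\label{t4}
Let $m=4$. Then $\sA_0$ is open and dense in $C^2_+$. However, there is a Morse function $K\in\sA$ for which $\sM_K$ is unbounded in $L^\infty$.
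\end{theorem}

\begin{theorem}\label{t5}
Let $m>4$. Let $K_0\in C^2_+$ be constant on an open set $D$, for instance $K_0\equiv1$. Let $\hat K\in C^2(\Sn)$ have two nondegenerate critical points in $D$ at which $\Delta_{g_0}\hat K<0$. Then there are $\eps,C>0$ with the following property. If
\[
K=K_0+t\hat K',\qquad 0<t<\eps,\qquad\|\hat K'-\hat K\|_{C^2}<\eps,
\]
then for \emph{every} integer $N\ge2$ there is $v\in\sM_K$ with $N/C\le\int_{\Sn}v^{p+1}\le CN$. For $N=2$ this holds whenever $m>2$.
\end{theorem}

Theorems \ref{t2}, \ref{t4} and \ref{t5} together locate the threshold.

\begin{corollary}
Let $n-2\sigma>2$.
\begin{enumerate}[(i)]
\item $\sM_K$ is compact for every Morse function $K\in C^2_+$ with $\Delta_{g_0}K\ne0$ on $\sK$ if and only if $n-2\sigma<4$.
\item $\sM_K$ is compact for a dense set of $K\in C^2_+$ if and only if $n-2\sigma\le4$.
\end{enumerate}
\end{corollary}

\begin{remark}
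Every $K\in C^2_+$ is a $C^1$ limit of functions that are constant near a maximum point of $K$. So for $m>4$ the curvatures with solutions of unbounded energy contain a set that is $C^2$ open and $C^1$ dense. We do not determine the set $\sC$ when $m>4$, and we give no degree formula when $m=4$. The function in Theorem \ref{t4} is only shown to be $C^2$.
\end{remark}

As in \cite{JLX}, we work with the integral form of the equation. As in \cite{SZ,Li95}, we use Pohozaev identities to balance $\Delta K$ against the interaction of a bubble with the rest of the solution. A bubble of scale $\la$ can persist only on a background of height comparable to $\la^{m/2-2}$, and this explains the threshold. Our estimate of the neck does not need the blow up point to be isolated. Thus we need neither moving planes nor an energy bound. The constructions use a Lyapunov--Schmidt reduction in a weighted sup norm, with constants independent of the number of bubbles. For earlier pointwise constructions of towers see \cite{Pr}, and for solutions with two bubbles when $\sigma=1$ see \cite{Li96,CNY}.

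Section \ref{s2} recalls known facts and derives a Pohozaev type estimate. Section \ref{s3} proves Theorem \ref{t1} and the sufficiency part of Theorem \ref{t2}. Section \ref{s4} computes the degree, constructs blowing up solutions and completes the remaining proofs. Two potential estimates are proved in the Appendix.

The letters $c,C$ denote positive constants independent of the sequence index $i$, which we often omit. We write $X\sim Y$ for $cY\le X\le CY$, and we pass to subsequences without comment.

\section{Review of known facts and a Pohozaev estimate}\label{s2}

On $\Rn$, and on $\Sn$ with the chordal distance, put
\[
\I f(x)=c_0\int\frac{f(y)}{|x-y|^m}\,dy,
\]
where $c_0$ is fixed by $\I1=1$ on $\Sn$. Then $\I=c(n,\sigma)P_\sigma^{-1}$ on $\Sn$, and $\sM_K$ consists of the positive continuous solutions of $v=\I(Kv^p)$; see \cite{JLX}.

Let $F:\Rn\to\Sn$ be the inverse stereographic projection with $F(0)=q$. Set $u=U\cdot(v\circ F)$ and write $K$ for $K\circ F$. Then \eqref{main} becomes $u=\I(Ku^p)$, and $v^{p+1}d\mathrm{vol}=u^{p+1}dx$. If $q\in\sK$, then $\Delta K(0)=4\Delta_{g_0}K(q)$.

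\begin{proposition}\label{known}
\begin{enumerate}[(a)]
\item \cite[Section 2.1]{JLX} Let $u=\I(Vu)>0$ be continuous, with $V\ge0$ in $\Rn$ and $V\le A$ in $B_3$. Then $\max_{\overline B_1}u\le C\min_{\overline B_1}u$, and a H\"older norm of $u$ in $B_1$ is at most $C\sup_{B_3}u$. Here $C=C(n,\sigma,A)$. By the Schauder estimates there, $v\in\sM_K$ is bounded in $C^{2,\alpha}$ in terms of $\max v$ and $\|K\|_{C^2}$.
\item \cite{CLO,Li04} The bounded positive solutions of $u=\I(u^p)$ in $\Rn$ are the $U_{a,\la}$.
\item The solutions of $\zeta=p\,\I\zeta$ on $\Sn$ are the spherical harmonics of degree one. In stereographic coordinates they are spanned by $\frac{1-|y|^2}{1+|y|^2}$ and $\frac{y_a}{1+|y|^2}$, $1\le a\le n$. This is read off from the eigenvalues of $P_\sigma$.
\item (Kazdan--Warner identity; see \cite{KW,JLX}.) If $v\in\sM_K$ and $X$ is a conformal vector field on $\Sn$, then $\int(XK)v^{p+1}=0$.
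\end{enumerate}
\end{proposition}

Every $v\in\sM_K$ satisfies $\max v\le\max K\,(\max v)^p$. Hence, by (a), $K\notin\sC$ if and only if there are $K_i\to K$ in $C^2$ and $v_i\in\sM_{K_i}$ with $\max v_i\to\infty$.

Put $\gamma_0=\int U^{p+1}$, $\gamma_1=\int U^p$ and $\gamma_2=\int|y|^2U^{p+1}$. The last is finite because $n>2$. Set
\begin{equation}\label{kappa}
\kappa=\frac{\gamma_2}{n^2\gamma_1}=\frac{2^{m/2}\mathrm B(\frac n2+1,\frac n2-1)}{n^2\,\mathrm B(\frac n2,\sigma)},\qquad
\beta(x)=-\kappa\,\frac{\Delta K(x)}{K(x)^{p/(p-1)}}.
\end{equation}
If $m=4$, then $\kappa=\frac{n-4}{n(n-1)(n-2)}$, and \eqref{res} says that $u(0)=\beta(0)$.

Fix a smooth function $0\le\eta_0\le1$ that is supported in $B_2$ and equals $1$ in $B_1$.

\begin{lemma}[Pohozaev estimate]\label{poh}
Let $K\in C^2_+$, $u=\I f$ and $f=Ku^p$. For $a\in\Rn$ and $r>0$, put $\eta=\eta_0((\cdot-a)/r)$ and
\[
\mu=\int_{B_r(a)}f,\qquad h=\I(f\one_{\Rn\setminus B_{2r}(a)})(a),\qquad E=\int_{B_{2r}(a)\setminus B_r(a)}fu.
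\]
Then, with $C=C(n,\sigma)$,
\begin{align}
\Big|\int\eta\,(x-a)\cdot\nabla K\,u^{p+1}+n\mu h\Big|&\le CE+\frac{Ch}r\int_{B_r(a)}|x-a|f,\label{dil}\\
r\Big|\int\eta\,\nabla K\,u^{p+1}\Big|&\le C(E+\mu h).\label{tra}
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be a smooth compactly supported vector field. Regularize the kernel, differentiate, symmetrize in $x,y$ and pass to the limit. This gives
\[
\int fY\cdot\nabla u=-\frac{c_0m}2\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^{m+2}}f(x)f(y).
\]
The left side equals $-\frac1{p+1}\int\operatorname{div}(KY)u^{p+1}$, and $p+1=2n/m$. Hence
\[
\int Y\cdot\nabla K\,u^{p+1}=c_0n\iint B_Y(x,y)\frac{f(x)f(y)}{|x-y|^m},
\]
where
\[
B_Y(x,y)=\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}-\frac{\operatorname{div}Y(x)+\operatorname{div}Y(y)}{2n}.
\]
Take $a=0$, and $Y=\eta x$ or $Y=r\eta e$ with $|e|=1$. Then $|B_Y|\le C$. Moreover $B_Y=0$ if both points lie in $B_r$, or both lie outside $B_{2r}$. Pairs with a point in $B_{2r}\setminus B_r$ contribute $O(E)$. The other pairs, with $|x|<r$ and $|y|>2r$ or conversely, contribute $O(\mu h)$. This proves \eqref{tra}. For $Y=\eta x$ these pairs satisfy
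\[
\frac{B_Y(x,y)}{|x-y|^m}=\frac{|x|^2-|y|^2}{2|x-y|^{m+2}}=-\frac{1+O(|x|/r)}{2|y|^m},
\]
which proves \eqref{dil}.
\end{proof}

\section{Blow up behavior and compactness of solutions}\label{s3}

The degree computation will need a local analysis. So in this section $K\in\sA$, the set $\Omega\subset\Sn$ is open, $K_i\in C^2_+$, $K_i\to K$ in $C^2_{\rm loc}(\Omega)$, and $v_i\in\sM_{K_i}$. In coordinates we write $u=u_i$ and $f=K_iu_i^p$. Put $M=\int_{\Sn}K_iv_i^p$. Since $\I$ is symmetric, $\I1=1$ and the kernel is bounded below,
\begin{equation}\label{mass}
\int_{\Sn}v_i=M,\qquad v_i\ge cM.
\end{equation}

\subsection{The balance law for one bubble}

\begin{lemma}\label{neck}
Let $\tilde u=\I\tilde f$ with $\tilde f\ge0$ be a sequence of positive continuous functions. Let $x_i\in\Rn$, $d=d_i>0$ and $\Lambda=\tilde u(x_i)^{2/m}$, and suppose that $\Lambda d\to\infty$ and
\begin{equation}\label{top}
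\tilde u\le C\tilde u(x_i),\qquad\tilde f\le C\tilde u^p\qquad\text{in }B_d(x_i).
\end{equation}
Suppose also that $\Lambda^{m/2}\int_{B_{R/\Lambda}(x_i)}|\tilde f-k\tilde u^p|\to0$ for a constant $k>0$ and every $R$. Then there are $\la\sim\Lambda$, $a=x_i+O(1/\Lambda)$ and $r\le d/20$, with $\rho:=\la r\to\infty$, such that
\begin{equation}\label{prof}
\la^{-m/2}\tilde u(a+\cdot/\la)\to k^{-1/(p-1)}U\ \text{ locally uniformly},\qquad\tilde u\le CU_{a,\la}\ \text{ in }B_{5r}(a).
\end{equation}
Moreover $\tilde H=\la^{-m/2}\I(\tilde f\one_{\Rn\setminus B_{2r}(a)})(a)$ satisfies $\tilde H\le C\rho^{-m}$, and
\[
\text{either}\quad{\rm(A)}\ \ \tilde H\ge c\rho^{-m}\qquad\text{or}\quad{\rm(B)}\ \ r\sim d.
\]
All of this remains true with $r/8$ in place of $r$.
\end{lemma}

\begin{proof}
Rescale at $x_i$ by $\Lambda$. By Proposition \ref{known}(a), the rescaled functions converge locally uniformly to a bounded $w$ with $w(0)=1$. For $|z|>R\ge2|y|$ we have $|y-z|^{-m}=(1+O(|y|/R))|z|^{-m}$. Letting $i\to\infty$ and then $R\to\infty$, we get $w=\I(kw^p)+b$ with a constant $b\ge0$. If $b>0$, the integral would diverge. So $b=0$, and Proposition \ref{known}(b) gives $a$, $\la$ and the convergence in \eqref{prof}.

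Let $w_i=\I g_i$ now denote the functions rescaled at $a$ by $\la$. For $s\ge R\ge1$ set
\[
\Phi_i(s)=\int_{|z|>R}\min\{1,(s/|z|)^m\}\,g_i(z)\,dz.
\]
Since $b=0$, the integral $\int g_i|z|^{-m}$ loses no mass at infinity. Thus $\lim_i\Phi_i(s)\le CR^{-2\sigma}$ for each fixed $s$. Fix $\eps>0$ so small that Lemma \ref{epsreg} applies to $w_i$ in every ball inside $B_{\la d/2}$ on which $g_i$ has mass at most $\eps$. Take $R$ large, and let $s_i$ be the largest $s\le\la d/2$ with $\Phi_i(s)\le\eps$. Then $s_i\to\infty$.

For $2R\le|y|\le s_i/2$, Lemma \ref{epsreg} in $B_{|y|/2}(y)$ gives
\[
w_i(y)\le C\int\frac{g_i(z)\,dz}{(|y|+|z|)^m}\le\frac C{|y|^m}\Big(\int_{B_R}g_i+\Phi_i(s_i)\Big)\le\frac C{|y|^m}.
\]
Together with the local convergence, this shows that $w_i\le CU$ in $B_{s_i/2}$ for large $i$, with $C$ independent of $R$. We can therefore fix $R$ so that $\int_{R<|z|<s_i/2}g_i\le\eps/2$.

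Put $\rho=s_i/10$. The inequality $\Phi_i(s_i)\le\eps$ gives $\tilde H\le C\rho^{-m}$. If $s_i=\la d/2$, then (B) holds. Otherwise $\Phi_i(s_i)=\eps$, so $s_i^m\int_{|z|>2\rho}g_i|z|^{-m}\ge\eps/2$, which is (A). Finally, dividing $r$ by $8$ increases $\tilde H$ by $O(\rho^{-n})$.
\end{proof}

In the next lemma $B$ is a fixed coordinate ball with $\overline B\subset\Omega$. Case (II) allows much taller bubbles to sit at a critical point.

\begin{lemma}\label{bal}
Let $0\le\tilde f\le f$, $\tilde u=\I\tilde f$, $x_i\to\bar x$, $B_d(x_i)\subset B$ and $\Lambda=\tilde u(x_i)^{2/m}$. Assume $\Lambda d\to\infty$, \eqref{top}, and one of the following:
\begin{enumerate}[(I)]
\item $\tilde f=f$;
\item $|\nabla K_i(x)|\sim|x|$ in $B$ and $f-\tilde f\le C\Sigma^p$, where $\Sigma$ is a sum of a fixed number of bubbles $U_{0,\la'}$, each with $\la'/\Lambda\to\infty$.
\end{enumerate}
Then there are $a,\la,r$ as in Lemma \ref{neck}, with $k=K(\bar x)$, such that $H=\la^{-m/2}\I(f\one_{\Rn\setminus B_{2r}(a)})(a)$ satisfies
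\begin{align}
H&=(\beta(\bar x)+o(1))\la^{-2}+O((\la d)^{-n}),\label{b1}\\
\la|\nabla K_i(a)|&=o(1)+O(\la^2(\la d)^{-n-1}).\label{b2}
\end{align}
If $d\sim1$ and $\beta(\bar x)>0$, then $r\sim\la^{2/m-1}$.
\end{lemma}

\begin{proof}
Put $\Sigma=0$ in case (I). In both cases $0\le u-\tilde u\le C\Sigma$ and $\int\Sigma^p=o(\Lambda^{-m/2})$. So Lemma \ref{neck} applies, and $u\le C(U_{a,\la}+\Sigma)$ in $B_{5r}(a)$. Since $0\le H-\tilde H=o(\rho^{-m})$, the statements about $\tilde H$ also hold for $H$.

Replacing $r$ by $r/8$ if necessary, we may assume $|a|\notin[r/2,3r]$. Then $\Sigma\le CU_{a,\la}$ in $B_{2r}(a)\setminus B_r(a)$. In the notation of Lemma \ref{poh}, dominated convergence gives
\[
E=O(\rho^{-n}),\qquad\mu=(k^{-\frac1{p-1}}\gamma_1+o(1))\la^{-m/2},\qquad\frac1r\int_{B_r(a)}|x-a|f=o(\la^{-m/2}).
\]

Put $G=\la^{-1}|\nabla K_i(a)|$. We have
\[
\la^{-1}\nabla K_i(a+y/\la)=\la^{-1}\nabla K_i(a)+\la^{-2}\big(D^2K(\bar x)y+e_i(y)\big),
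\]
where $|e_i(y)|\le C|y|$ and $e_i\to0$ pointwise. On the set $\{\Sigma\le U_{a,\la}\}$ we use dominated convergence, the bound $\gamma_2<\infty$ and the radial symmetry of $U$. The complementary set occurs only in case (II), and there $u\le C\Sigma$. If $\la'$ is the least scale in $\Sigma$, this set contributes to the two integrals below at most
\[
C\int(\la^{-1}+|x-a|)\,|x|\,\Sigma^{p+1}\le\frac C{\la'}\Big(\frac1\la+|a|\Big)=o(\la^{-2}+G),
\]
because $G\sim|a|/\la$. We obtain
\begin{align*}
\int\eta\,(x-a)\cdot\nabla K_i\,u^{p+1}&=k^{-\frac{p+1}{p-1}}\frac{\gamma_2}n\Delta K(\bar x)\la^{-2}+o(\la^{-2}+G),\\
\la^{-1}\Big|\int\eta\,\nabla K_i\,u^{p+1}\Big|&=k^{-\frac{p+1}{p-1}}\gamma_0G+o(\la^{-2}+G).
\end{align*}
Now \eqref{tra} and \eqref{dil} give, in this order,
\[
G\le o(\la^{-2})+C\rho^{-1}(H+\rho^{-n}),\qquad H=(\beta(\bar x)+o(1))\la^{-2}+O(\rho^{-n}).
\]
In case (A) we have $\rho^{-n}=o(H)$, and in case (B) we have $\rho\sim\la d$. Either way \eqref{b1} and \eqref{b2} follow.

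Finally, let $d\sim1$ and $\beta(\bar x)>0$. Then $\la^{-2}\sim H\le C\rho^{-m}$. Since $m>2$, this excludes (B). Hence $\rho^{-m}\sim\la^{-2}$.
\end{proof}

\subsection{Location and structure of the blow up points}

\begin{lemma}\label{loc}
On each compact subset of $\Omega\setminus\sK^-$, the sequence $v_i$ is bounded and $v_i\le CM$.
\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball with $\overline B\subset\Omega\setminus\sK^-$. Fix $L$ with $n(1-\frac m{2L})>2$. Suppose that the maximum of $\operatorname{dist}(x,\partial B)^Lu(x)$ over $B$, attained at $x_i\to\bar x$, tends to infinity. Then \eqref{top} holds for $u$ with $d=\frac12\operatorname{dist}(x_i,\partial B)$. Also $\Lambda\to\infty$ and $d\ge\Lambda^{-m/(2L)}$, so $(\Lambda d)^{-n}=o(\Lambda^{-2})$.

Apply Lemma \ref{bal}(I). Then \eqref{b2} gives $\nabla K(\bar x)=0$, and \eqref{b1} with $H\ge0$ gives $\Delta K(\bar x)\le0$. As $K\in\sA$, we get $\bar x\in\sK^-$, a contradiction. So $v_i$ is locally bounded. The Harnack inequality and \eqref{mass} now give $v_i\le CM$.
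\end{proof}

Along a subsequence, near each $q\in\sK^-\cap\Omega$ the maximum of $v_i$ either stays bounded or tends to infinity. In the first case $v_i\le CM$ near $q$, as above. Fix a point $q$ of the second kind. After rotations tending to the identity, $q$ is a critical point of $K_i$. Use coordinates centered at $q$, and choose $\varrho$ small with $|\nabla K_i(x)|\sim|x|$ in $B=B_{2\varrho}$. Write $\beta=\beta(0)>0$.

We say that $(T_j)$ holds if there are sequences $\la_1,\dots,\la_j\to\infty$ with $\la_{l+1}=o(\la_l)$, and $r_j\sim\la_j^{2/m-1}$, with the following properties. Setting
\[
\Sigma_j=\sum_{l\le j}U_{0,\la_l},\qquad\tilde f_j=f\one_{\{|x|>2r_j\}},\qquad\tilde u_j=\I\tilde f_j,
\]
we require that $\la_j^{-m/2}u(\cdot/\la_j)\to K(0)^{-1/(p-1)}U$ locally uniformly in $\Rn\setminus\{0\}$, and that
\begin{equation}\label{Tj}
u\le C\Sigma_j\ \text{in }B_{4r_j},\qquad u\le C\la_j^{m/2}\ \text{in }B\setminus B_{r_j},\qquad\tilde u_j(0)=(\beta+o(1))\la_j^{m/2-2}.
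\end{equation}

\begin{lemma}\label{step}
$(T_1)$ holds. If $(T_j)$ holds, then $u\le\tilde u_j+C\Sigma_j$ and $\tilde f_j\le C\tilde u_j^p$ in $B$. Moreover, along a subsequence, either $\tilde u_j$ is bounded in $B$, or $(T_{j+1})$ holds and
\begin{equation}\label{rec}
\tilde u_j(0)=(1+o(1))K(0)^{-1/(p-1)}(2\la_{j+1})^{m/2}.
\end{equation}
\end{lemma}

\begin{proof}
The maximum point of $u$ in $\overline B$ tends to $0$ by Lemma \ref{loc}. Apply Lemma \ref{bal}(I) there with $d=\varrho$. By \eqref{b2}, $\la|a|\to0$. Moving the center from $a$ to $0$ changes $H$ by $o(H)+O(\rho^{-n})=o(H)$. This gives $(T_1)$.

Assume $(T_j)$, and put $h=\tilde u_j(0)\sim\la_j^{-m/2}r_j^{-m}$. Since $f-\tilde f_j\le C\Sigma_j^p$, we have $u\le\tilde u_j+C\Sigma_j$. For $|x|\ge2r_j$, a comparison of kernels gives
\[
\tilde u_j(x)\ge h\,(r_j/|x|)^m\ge c\,\Sigma_j(x).
\]
Hence $\tilde f_j\le C\tilde u_j^p$ in $B$. We also have $\tilde u_j\le Ch$ in $B_{3r_j}$. For $|x|\le r_j$ this follows by comparing kernels, and for $r_j\le|x|\le3r_j$ it follows from $\tilde u_j\le u\le C\Sigma_j$.

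Suppose that $\Lambda^{m/2}:=\max_{\overline B}\tilde u_j\to\infty$. The maximum point $x_i$ tends to $0$. We claim that $\Lambda=o(\la_j)$. Otherwise $|x_i|\ge3r_j$, since $h=o(\la_j^{m/2})$. By \eqref{Tj}, Lemma \ref{bal}(I) then applies to $u$ at $x_i$, with $d=|x_i|/2$ and $\la\sim\la_j$. As $\la d\ge c\la^{2/m}$, estimate \eqref{b2} gives
\[
\la d\le o(1)+C\la^{2-2(n+1)/m}\to0.
\]
This contradiction proves the claim.

We may therefore apply Lemma \ref{bal}(II) to $\tilde u_j$, with $d=\varrho$ and $\Sigma=\Sigma_j$. Again $\la|a|\to0$, and we move the center to $0$. Put $\la_{j+1}=\la$ and $r_{j+1}=r$. Then \eqref{prof}, \eqref{b1} and $u\le\tilde u_j+C\Sigma_j$ give $(T_{j+1})$ and \eqref{rec}.
\end{proof}

\begin{proposition}\label{simple}
Let $2<m\le4$, and let $q\in\Omega$ be a blow up point as above. Then $\tilde u_1$ is bounded in $B$, and with $\la_q=\la_1$,
\[
u\le C(U_{0,\la_q}+M)\ \text{ near }0,\qquad M\sim\la_q^{m/2-2}.
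\]
\end{proposition}

\begin{proof}
By \eqref{Tj}, $h=\tilde u_1(0)\sim\la_q^{m/2-2}$ is bounded. So \eqref{rec} is impossible, and $\tilde u_1$ is bounded in $B$. The Harnack inequality gives $\tilde u_1\sim h$ in $B_{\varrho/2}$. Hence $u\le C(U_{0,\la_q}+h)$ there, and $h\le CM$ by \eqref{mass}. Conversely,
\[
M=\int fU\le C\int_{B_{2r_1}}f+Ch\le C(\la_q^{-m/2}+h)\le Ch,
\]
since $m>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\Omega=\Sn$. By Lemma \ref{loc}, $\emptyset\neq\mathscr S\subset\sK^-$.

Suppose $m<4$. Proposition \ref{simple} gives $M\to0$ and $\la_q^{-m/2}=o(M)$ for $q\in\mathscr S$. With Lemma \ref{loc} it also gives
\[
M\le CM^p+C\sum_{q\in\mathscr S}\la_q^{-m/2}=o(M),
\]
which is absurd.

Let $m=4$. Then $M\sim1$. Away from $\mathscr S$, the $v_i$ converge locally uniformly to a function $v$ with $c\le v\le C$. Since $\int U_{0,\la_q}^p\to0$, we have $K_iv_i^p\to Kv^p$ in $L^1$. So $v$ extends to an element of $\sM_K$. Near $q$ the functions $\tilde u_1$ are equicontinuous, and $u-\tilde u_1\to0$ away from $0$. Hence $\tilde u_1$ converges uniformly near $0$ to the representative of $v$. Now $\tilde u_1(0)\to\beta$ is exactly \eqref{res}.

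Let $m>4$. Then $(T_j)$ forces $\tilde u_j(0)\to\infty$. By Lemma \ref{step} and a diagonal argument, $(T_j)$ holds for every $j$. The relation between the scales follows from \eqref{Tj} and \eqref{rec}. Each of the disjoint annuli $\{1\le\la_j|x|\le2\}$ carries a fixed positive amount of $u^{p+1}dx$, so the energy tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, sufficiency]
Theorem \ref{t1} gives $\sA\subset\sC$ for $m<4$, and $\sA_0\subset\sC$ for $m=4$.
\end{proof}

\section{The degree and the existence results on $\Sn$}\label{s4}

\subsection{The total degree}

We deform $K$ within $\sA$ to a function that has no solution.

\begin{proof}[Proof of Theorem \ref{t3}]
A maximum point of $K$ lies in $\sK^-$ and is nondegenerate. In coordinates centered there, choose $\varrho$ with $x\cdot\nabla K\le-c|x|^2$ in $\overline B_{2\varrho}$. Put
\[
\phi=(\varrho^2-|x|^2)_+^3,\qquad K^s=K+s\phi,\qquad s\ge0.
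\]
Since $x\cdot\nabla\phi\le-6\varrho^{-2}|x|^2\phi$, we have $K^s\in\sA$ and
\begin{equation}\label{mono}
x\cdot\nabla K^s\le-c|x|^2K^s\quad\text{in }B_{2\varrho},
\end{equation}
with $c$ independent of $s$. As $\sA\subset\sC$, the solutions are uniformly bounded for $s$ in any bounded interval. By homotopy invariance, it suffices to show that $\sM_{K^s}=\emptyset$ for large $s$.

Suppose that $s_i\to\infty$ and $v_i\in\sM_{K_i}$, where $K_i=K^{s_i}$. By \eqref{mass}, $M\ge cs_iM^p$, so $M\to0$. Apply Section \ref{s3} with $\Omega=\Sn\setminus F(\overline B_\varrho)$, where $K_i=K$. Let $D=\Sn\setminus F(B_{2\varrho})$. At each blow up point $q\in D$ we have $M\sim\la_q^{m/2-2}$. Since $m>2$,
\[
\la_q^{-m/2}=o(M),\qquad\la_q^{-2}=o(M^2).
\]
Lemma \ref{loc} and Proposition \ref{simple} then give $\int_DKv_i^p=o(M)$. Therefore $\int_{B_{2\varrho}}f\ge cM$.

Let $X$ be the conformal field $x\cdot\nabla$. By \eqref{mono}, the equation, and $m>2$,
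\begin{equation}\label{lower}
-\int_{B_{2\varrho}}(XK_i)u^{p+1}\ge c\int_{B_{2\varrho}}|x|^2fu\ge c\iint_{B_{2\varrho}\times B_{2\varrho}}\frac{|x|^2+|y|^2}{|x-y|^m}f(x)f(y)\ge cM^2.
\end{equation}

On the other hand, $\int_D(XK)v_i^{p+1}=o(M^2)$. Indeed, away from the blow up points the integrand is $O(M^{p+1})$. Near a blow up point $q$, use coordinates centered at $q$ and the cutoff of Lemma \ref{poh} with a fixed small $r$. There $X=X(0)+O(|x|)$ and $\nabla K=O(|x|)$. Also $\mu=o(M)$, $h\le CM$ and $E\le CM^{p+1}$. By \eqref{tra},
\[
\Big|\int\eta\,(XK)u^{p+1}\Big|\le C(\mu h+E)+C\int\eta|x|^2u^{p+1}\le o(M^2)+C(\la_q^{-2}+M^{p+1})=o(M^2).
\]
Together with \eqref{lower}, this contradicts the Kazdan--Warner identity.
\end{proof}

\subsection{Construction of concentrating solutions}

We work in $\Rn$ with a sequence of \emph{configurations}. Each consists of a function $K\in C^2_+$ with $K\sim1$, and of bubbles
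\[
V_j=k_j^{-1/(p-1)}U_{x_j,\la_j},\qquad k_j=K(x_j),\qquad1\le j\le N.
\]
The number $N$ may vary arbitrarily along the sequence. All constants and all $o(1)$ terms below are uniform in $j$ and $N$. When $K$ is fixed, we also allow one more function $V_0$, a fixed solution of \eqref{main} in these coordinates. We then let $k_0$ be the function $K$. Put
\[
W=\sum_jV_j,\qquad\theta_j=V_j/W,\qquad d\nu_j=V_j^{p+1}dx,\qquad T_jg=V_j^{-1}\I(gV_j^p).
\]
Then $T_jk_j=1$, and $T_j$ is compact and self-adjoint on $L^2(\nu_j)$. For $j\ge1$, rescaling and stereographic projection turn $T_j$ into the operator $k_j^{-1}\I$ on $\Sn$. So Lemma \ref{interp} gives, for all $j$,
\begin{equation}\label{Test}
\|T_jg\|_\infty\le C\|g\|_\infty^{m/n}\|g\|_{L^1(\nu_j)}^{2\sigma/n}.
\end{equation}

Fix a smooth radial function $\chi_0\ge0$, $\chi_0\not\equiv0$, supported in $\{2\le|y|\le3\}$. Put $\chi_a=y_a\chi_0$ for $1\le a\le n$, and
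\[
\chi_{j,a}(x)=\chi_a(\la_j(x-x_j)),\qquad j\ge1,\quad0\le a\le n.
\]
Let $\mathcal N_j$ be the finite dimensional space of solutions of $\zeta=pT_j(k_j\zeta)$. For $j\ge1$, Proposition \ref{known}(c) shows that the functionals $\zeta\mapsto\int\chi_{j,a}\zeta\,d\nu_j$ form a basis of the dual of $\mathcal N_j$. For $j=0$ we choose finitely many $\chi_{0,a}\in C_c^\infty(\Rn\setminus\{0\})$ with the same property. This is possible because such functionals separate the points of $\mathcal N_0$. We assume:
\begin{enumerate}[(G1)]
\item $W\le C\max_jV_j$;
\item $\int(1-\theta_j+|K-k_j|)\,d\nu_j\to0$;
\item $\theta_j\to1$ uniformly on the support of $\chi_{j,a}$.
\end{enumerate}
By (G3), the supports belonging to different $j$ are disjoint.

\begin{lemma}\label{glue}
Under (G1)--(G3), for large $i$ there are constants $c_{j,a}=o(1)$ and a function $u$ with $\|u/W-1\|_\infty\to0$ such that
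\[
u=\I(\tilde Ku^p),\qquad\tilde K=K+\sum_{j,a}c_{j,a}\chi_{j,a}.
\]
Suppose that the configurations depend continuously on a parameter and that (G1)--(G3) hold uniformly in it. Then the estimates are uniform, and the $c_{j,a}$ are continuous in the parameter.
\end{lemma}

\begin{proof}
Put $\omega=W^p/\sum_jV_j^p$. Then $1\le\omega\le C$ and $\omega\le\theta_j^{-p}$, so $\omega\to1$ in $L^1(\nu_j)$. The operator
\[
Tg=W^{-1}\I(gW^p)=\sum_j\theta_jT_j(\omega g)
\]
is compact on $C(\Sn)$, with uniformly bounded norm. We seek $u=(1+\psi)W$ from a zero of
\[
\mathcal F(\psi,c)=\Big(1+\psi-T\big(\tilde K(1+\psi)^p\big),\ \Big(\int\chi_{j,a}\psi\,d\nu_j\Big)_{j,a}\Big).
\]
We use the sup norm for both $\psi\in C(\Sn)$ and $c=(c_{j,a})$. By (G2) and \eqref{Test},
\[
1-TK=\sum_j\theta_jT_j(k_j-\omega K)=o(1).
\]
So $\mathcal F(0,0)=o(1)$. The second derivative of $\mathcal F$ is uniformly bounded in the ball of radius $1/2$. By the contraction principle, it remains to bound the inverse of $L=D\mathcal F(0,0)$. This operator is a compact perturbation of the identity, so an a priori estimate is enough.

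Suppose that $\|\psi\|_\infty+|c|_\infty=1$ and $L(\psi,c)\to0$. Put $g=pK\psi+\sum c_{j,a}\chi_{j,a}$. Then $g$ is bounded and
\[
\psi=Tg+o(1)=T_j(\omega g)+O(1-\theta_j)+o(1).
\]
By (G2) and (G3), the union of the supports of the $\chi_{l,a}$ with $l\neq j$ has $\nu_j$-measure $o(1)$. Using (G2) and \eqref{Test} again, we see that
\[
L_j(\psi,c_j):=\Big(\psi-T_j\Big(pk_j\psi+\sum_ac_{j,a}\chi_{j,a}\Big),\ \Big(\int\chi_{j,a}\psi\,d\nu_j\Big)_a\Big)
\]
tends to zero, the first component in $L^2(\nu_j)$.

The operator $L_j$ is injective. Indeed, suppose $L_j(\psi',c')=0$. Pairing the first component with $k_j\zeta$, for $\zeta\in\mathcal N_j$, gives $\sum_ac'_a\int\chi_{j,a}\zeta\,d\nu_j=0$. So $c'=0$ and $\psi'\in\mathcal N_j$, and the second component gives $\psi'=0$. Being a compact perturbation of the identity, $L_j$ has a bounded inverse. The bound is uniform: after rescaling, and up to the factors $k_j\sim1$, the $L_j$ with $j\ge1$ are one fixed operator.

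Hence $|c|_\infty\to0$ and $\max_j\|\psi\|_{L^2(\nu_j)}\to0$. Then \eqref{Test} gives $\|Tg\|_\infty\to0$, so $\|\psi\|_\infty\to0$. This is a contradiction.
\end{proof}

We next compute the $c_{j,a}$ for $j\ge1$. Let $t\in(0,1]$, and suppose that $x_j=z_j+\xi_j/\la_j$ with $|\xi_j|\le1$. Put
\[
\delta_j=t\la_j^{-2},\qquad r_j=\la_j^{-1}\delta_j^{-2/(n+m)},\qquad S_j=\{l\ge1:z_l=z_j,\ \la_l>\la_j\}.
\]
Let $O_j$ consist of all indices outside $S_j\cup\{j\}$, and put $b_j=\sum_{l\in O_j}V_l(x_j)$. We assume, for some uniformly bounded matrices $Q_j$:
\begin{enumerate}[(G1)]\setcounter{enumi}{3}
\item $\la_j\to\infty$ and $\sum_{l\in S_j}\la_j/\la_l\to0$;
\item in $B_{2r_j}(x_j)$ we have $\nabla K(x)=tQ_j(x-z_j)+o(t|x-z_j|)$ and $\sum_{l\in O_j}V_l\le C\delta_j\la_j^{m/2}$.
\end{enumerate}

\begin{lemma}\label{mult}
Under (G1)--(G5) there are nonzero constants $A_0,A_1$, depending only on $n,\sigma,\chi_0$, such that for $j\ge1$
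\begin{align*}
c_{j,0}&=A_0\big(\kappa\delta_j\operatorname{tr}Q_j+k_j^{p/(p-1)}\la_j^{-m/2}b_j\big)+o(\delta_j),\\
(c_{j,1},\dots,c_{j,n})&=A_1\delta_jQ_j\xi_j+o(\delta_j).
\end{align*}
\end{lemma}

\begin{proof}
We apply Lemma \ref{poh} to $\tilde K$, with center $x_j$ and radius $r_j$. Write $B=B_{2r_j}(x_j)$ and $\rho=\la_jr_j$. The radius was chosen so that $\rho^{-n}=o(\delta_j)$ and $\delta_j=o(\rho^{-m})$.

By (G5), $\sum_{l\in O_j}V_l=o(V_j)$ in $B$. So for $l\in O_j$, (G2) gives $\nu_l(B)\to0$, and (G3) shows that $\chi_{l,a}$ vanishes in $B$. By (G1), for $s=p$ and $s=p+1$ the quotient
\begin{equation}\label{quot}
u^s\Big/\Big(V_j^s+\sum_{l\in S_j}V_l^s\Big)
\end{equation}
is bounded in $B$. By (G2) it tends to $1$ in $\nu_j$-measure. By (G4), $\sum_{l\in S_j}\int V_l^p=o(\la_j^{-m/2})$, and $\sum_{l\in S_j}V_l\le CV_j$ outside $B_{r_j}(x_j)$. Consequently, with $f=\tilde Ku^p$,
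\[
E=o(\delta_j),\qquad\mu=(k_j^{-\frac1{p-1}}\gamma_1+o(1))\la_j^{-m/2},\qquad\frac1{r_j}\int_{B_{r_j}(x_j)}|x-x_j|f=o(\la_j^{-m/2}).
\]

To find $h$, write $f=g\sum_lV_l^p$. Then $g$ is bounded and $g-k_l\to0$ in $L^1(\nu_l)$. By \eqref{Test}, each $l\in O_j$ contributes
\[
V_l(x_j)\,T_l(g\one_{\Rn\setminus B})(x_j)=(1+o(1))V_l(x_j).
\]
The other indices together contribute $O(\la_j^{m/2}\rho^{-n})$. Thus $h=b_j+o(\delta_j\la_j^{m/2})$.

Let $Y_0=\eta\,(x-x_j)$ and $Y_a=\eta\,e_a/\la_j$ for $1\le a\le n$. Lemma \ref{poh} now gives
\begin{equation}\label{red}
\int Y_0\cdot\nabla\tilde K\,u^{p+1}=-n\gamma_1k_j^{-\frac1{p-1}}\la_j^{-m/2}b_j+o(\delta_j),\qquad\int Y_a\cdot\nabla\tilde K\,u^{p+1}=o(\delta_j).
\end{equation}

We evaluate the left sides using \eqref{quot}. Put $\Gamma=\max_{l\ge1,\,a}|c_{l,a}|/\delta_l$. All the fields satisfy $|Y|\le C(\la_j^{-1}+|x-z_j|)$. For $l\in S_j$ we therefore have
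\[
\int|Y||\nabla K|\,V_l^{p+1}\le\frac{Ct}{\la_j\la_l}=C\delta_j\frac{\la_j}{\la_l},\qquad|c_{l,a}|\int|Y||\nabla\chi_{l,a}|\,u^{p+1}\le C\Gamma\delta_l\frac{\la_l}{\la_j}=C\Gamma\delta_j\frac{\la_j}{\la_l}.
\]
By (G4), these terms sum to $o((1+\Gamma)\delta_j)$. The remaining terms are computed by dominated convergence. Up to errors $o((1+\Gamma)\delta_j)$, the left sides of \eqref{red} equal $k_j^{-(p+1)/(p-1)}$ times
\[
\frac{\gamma_2}n\delta_j\operatorname{tr}Q_j+a_0c_{j,0}\qquad\text{and}\qquad\gamma_0\delta_j(Q_j\xi_j)_a+a_1c_{j,a},
\]
respectively. The cross terms vanish by parity, and
\begin{align*}
a_0&=\int y\cdot\nabla\chi_0\,U^{p+1}=n\int\chi_0\frac{|y|^2-1}{|y|^2+1}U^{p+1}>0,\\
a_1&=\int\partial_1\chi_1\,U^{p+1}=2n\int\frac{\chi_0\,y_1^2}{1+|y|^2}U^{p+1}>0.
\end{align*}
This proves the two formulas with errors $o((1+\Gamma)\delta_j)$. Since $b_j\le C\delta_j\la_j^{m/2}$, taking the maximum over $j$ gives $\Gamma\le C$, and the lemma follows.
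\end{proof}

\subsection{Proofs of Theorems \ref{t2} and \ref{t5}}

\begin{proof}[Proof of Theorem \ref{t2}, necessity]
Suppose that $K\notin\sA$, or that $m=4$ and $K$ has a resonant solution. In coordinates centered at a suitable critical point, one of the three cases below occurs. In each case we take $t=1$, $\xi_j=0$, $Q_j=D^2K(0)$ and $\la_j=\la\to\infty$. Then $S_j=\emptyset$ and $r_j=\la^{4/(n+m)-1}\to0$.

\emph{Case 1: $\Delta K(0)=0$.} Take one bubble at $0$. Then $b_1=0$.

\emph{Case 2: $\Delta K(0)<0$ and $D^2K(0)e=0$ for a unit vector $e$.} Define $d$ by
\[
\la^{m-2}d^m=\frac{2^{m/2}K(0)}{\kappa|\Delta K(0)|}.
\]
Then $d\sim\la^{2/m-1}\to0$, $\la d\to\infty$ and $r_j=o(d)$. Put $z_1=0$ and $z_2=de$, and replace $K$ by
\[
K(x)-\eta_0\big(4(x-z_2)/d\big)\,\nabla K(z_2)\cdot(x-z_2).
\]
The new functions have critical points at $z_1$ and $z_2$. They converge to $K$ in $C^2$, because $\nabla K(z_2)=o(d)$. Take one bubble at each $z_j$. Then
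\[
b_j=(1+o(1))K(0)^{-1/(p-1)}2^{m/2}\la^{-m/2}d^{-m}.
\]

\emph{Case 3: $m=4$ and a solution $V_0$ satisfies $V_0(0)=\beta(0)$.} Take $V_0$ and one bubble at $0$. Then $b_1=\beta(0)$.

In each case (G1)--(G5) hold, and the main terms in Lemma \ref{mult} are $o(\la^{-2})$. So $c_{j,a}=o(\la^{-2})$ for $j\ge1$. In Case 3 we also have $c_{0,a}=o(1)$. Hence $\tilde K\to K$ in $C^2(\Sn)$, while the solutions of Lemma \ref{glue} blow up. Thus $K\notin\sC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
After scaling, $K_0=1$ on $D$. It suffices to consider arbitrary sequences $t\to0$, $\hat K'\to\hat K$ in $C^2$ and $N\ge2$, and to find the solution for large $i$.

Choose coordinates in which both given critical points are finite. Let $z_1,z_2$ be the nearby critical points of $\hat K'$, and let $Q_1,Q_2$ be the Hessians of $\hat K$ at the two given points. For $j\ge3$ put $z_j=z_2$ and $Q_j=Q_2$. Set $\beta_j=-\kappa\operatorname{tr}Q_j>0$ and $\tau=2^{m/2}|z_1-z_2|^{-m}$.

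The parameters are $s_j\in[-1,1]$ and $\xi_j\in[-\ell,\ell]^n$, where $\ell$ is fixed with $(1+n\ell^2)^{m/2}\le2$. We set $x_j=z_j+\xi_j/\la_j$ and define the scales by
\begin{equation}\label{scales}
e^{s_j}\beta_j\,t\,\la_j^{m/2-2}=
\begin{cases}
\tau\la_2^{-m/2},&j=1,\\
\tau\la_1^{-m/2},&j=2,\\
(2\la_{j-1})^{m/2},&j\ge3.
\end{cases}
\end{equation}
The first two equations are linear in $\log\la_1$ and $\log\la_2$, with determinant $4-2m\ne0$. They give $\la_1\sim\la_2\sim t^{-1/(m-2)}$. The other equations are present only if $N\ge3$, and here we use $m>4$. They give
\[
(\la_j/\la_{j-1})^{m/2-2}\ge c\,\la_{j-1}^2/t\to\infty,\qquad j\ge3,
\]
uniformly in $j$. So (G4) holds.

For $j\ge2$ we have
\[
|x-z_2|^{m/2}V_j(x)\sim\min\{\la_j|x-z_2|,\ (\la_j|x-z_2|)^{-1}\}^{m/2}.
\]
Summing geometric series gives (G1). It also shows that $\theta_j\to1$ on $\{R^{-1}\le\la_j|x-z_j|\le R\}$ for each fixed $R$, uniformly in $j\ge1$. Since also $K\to1$ on $D$, (G2) and (G3) follow.

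For $j=1,2$ we have $\delta_j\sim\la_j^{-m}$, so $r_j\to0$. For $j\ge3$ we have $\delta_j\sim(\la_{j-1}/\la_j)^{m/2}$, so $r_j=o(1/\la_{j-1})$. In $B_{2r_j}(x_j)$, the sum $\sum_{l\in O_j}V_l$ is at most a constant times the right side of \eqref{scales}. This gives (G5). Moreover $b_j$ equals that right side times $\vartheta_j+o(1)$, where
\[
\vartheta_1=\vartheta_2=1,\qquad\vartheta_j=(1+|\xi_{j-1}|^2)^{-m/2}\in[\tfrac12,1]\quad(j\ge3).
\]

By Lemma \ref{mult}, uniformly in $j$ and in the parameters,
\[
\frac{c_{j,0}}{A_0\beta_j\delta_j}=\vartheta_je^{s_j}-1+o(1),\qquad\frac{Q_j^{-1}(c_{j,1},\dots,c_{j,n})}{A_1\delta_j}=\xi_j+o(1).
\]
For large $i$, each of these continuous functions has opposite signs on the corresponding pair of faces of the parameter box. By the Poincar\'e--Miranda theorem they have a common zero. There $\tilde K=K$, so $u$ solves \eqref{main}. Finally, (G1) gives $\int u^{p+1}\sim\sum_j\int V_j^{p+1}\sim N$.
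\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Let $m=4$. Call $v\in\sM_K$ \emph{nondegenerate} if $Z=p\,\I(Kv^{p-1}Z)$ has only the zero solution. By the implicit function theorem, such a solution is isolated and persists under $C^0$ small changes of $K$.

Define $\Psi:C^2_+\to C^2_+$ by $\Psi(f)=f/(\I f)^p$. Then $\sM_K=\{\I f:\Psi(f)=K\}$. With $v=\I f$,
\[
D\Psi(f)\dot f=v^{-p}\big(\dot f-p\,(f/v)\,\I\dot f\big).
\]
So $\Psi$ is a smooth Fredholm map of index zero, and $f$ is a regular point exactly when $v$ is nondegenerate. By the Sard--Smale theorem \cite{Sm}, the regular values are dense.

\medskip\noindent\emph{Step 1: $\sA_0$ is open and dense.} It is open because it equals $\sC$. For an integer $R$, let $\mathscr F_R$ be the set of $K\in\sA$ that have a resonant solution with $\max v\le R$. This set is closed in $\sA$. By Baire's theorem, it suffices to show that it has empty interior.

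Let $K\in\sA$ be a regular value. It has finitely many solutions with $\max v\le R$. In normal coordinates at each $q\in\sK^-$, add $\eps|y|^2\eta_0(y/\ell)$ to $K$. The resulting function $K_{\eps,\ell}$ is within $C\eps$ of $K$ in $C^2$, and it tends to $K$ in $C^0$ as $\ell\to0$. For small $\eps,\ell>0$ it lies in $\sA$ and has the same set $\sK^-$. At these points it has the same values as $K$, and its Laplacian is $\Delta_{g_0}K+2n\eps$.

Suppose that $K_{\eps,\ell}\in\mathscr F_R$ along a sequence $\ell\to0$. The resonant solutions then converge uniformly to one of the finitely many solutions above. By \eqref{res}, this can happen for only finitely many $\eps$. So $K$ is not an interior point of $\mathscr F_R$, and Step 1 is proved.

\medskip\noindent\emph{Step 2: the regular points of $\Psi$ are dense.} Let $\mathscr U$ be the open dense set of Morse functions in $\sA$ that have a unique maximum point $q(K)$. By Theorem \ref{t5} with $N=2$, the range of $\Psi$ has interior points. Hence some $K_*=\Psi(f_*)\in\mathscr U$ has a nondegenerate solution.

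Given $f\in C^2_+$, put $f_s=(1-s)f+sf_*$. The compact operators $p(f_s/\I f_s)\I$ depend analytically on $s\in[0,1]$. By the analytic Fredholm theorem, $f_s$ is a regular point for all but finitely many $s$.

\medskip\noindent\emph{Step 3: producing a resonance.} Let $K\mapsto v_K$ be the continuous branch of solutions through $\I f_*$, defined in a $C^0$ neighborhood $\mathscr V$ of $K_*$. For $K\in\mathscr U\cap\mathscr V$, let $\Theta(K)>0$ be the right side of \eqref{res} at $q(K)$, divided by $v_K(q(K))$. The function $\Theta$ is continuous in the $C^2$ topology. So $\mathscr R=\{\Theta=1\}$ is a Baire space.

For $K\in\mathscr U\cap\mathscr V$ and $a,\ell>0$, put $K^{a,\ell}=g\circ K$, where
\[
g'(s)=1+(a-1)\,\eta_0\Big(\frac{\max K-s}\ell\,e_1\Big),\qquad g(s)=s\ \text{ for }s\le\max K-2\ell.
\]
Since $g'>0$, we have $K^{a,\ell}\in\mathscr U$ for small $\ell$. The inequality $|\nabla K|^2\le2\|\nabla^2K\|_\infty(\max K-K)$ gives
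\[
\|K^{a,\ell}-K\|_{C^0}\le2|a-1|\ell,\qquad\|K^{a,\ell}-K\|_{C^2}\le C|a-1|,
\]
where $C$ depends only on a bound for $\|K\|_{C^2}$. Furthermore $\Theta(K^{a,\ell})\to a\,\Theta(K)$ as $\ell\to0$, locally uniformly in $a$. By the intermediate value theorem, for small $\ell$ there is $a=a(\ell)$ with $K^{a,\ell}\in\mathscr R$, and $a(\ell)\to1/\Theta(K)$. In particular $\mathscr R\neq\emptyset$.

\medskip\noindent\emph{Step 4: conclusion.} Let $\mathscr R_R$ be the set of $K\in\mathscr R$ that have a nondegenerate solution with $\max v>R$. It is open in $\mathscr R$. We show that it is dense.

Let $K\in\mathscr R$. Then $K\notin\sC$ by Theorem \ref{t2}. So there is $K'$, arbitrarily close to $K$ in $C^2$, that has a solution with $\max v>R$. By Step 2 we may take this solution to be nondegenerate. Since $\Theta(K')$ is close to $1$, Step 3 moves $K'$ into $\mathscr R$ by a change that is small in $C^2$ and arbitrarily small in $C^0$. The nondegenerate solution survives this change, which proves density.

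By Baire's theorem there is $K\in\bigcap_{R\in\mathbb N}\mathscr R_R$. It is a Morse function in $\sA$, and $\sM_K$ is unbounded.\qed

\appendix
\section{Appendix}

We prove the two potential estimates used above.

\begin{lemma}\label{interp}
On $\Rn$ and on $\Sn$ we have $\|\I g\|_\infty\le C\|g\|_\infty^{m/n}\|g\|_1^{2\sigma/n}$.
\end{lemma}

\begin{proof}
Splitting the integral at distance $s$ gives $|\I g|\le C(s^{2\sigma}\|g\|_\infty+s^{-m}\|g\|_1)$. Take $s^n=\|g\|_1/\|g\|_\infty$.
\end{proof}

\begin{lemma}\label{epsreg}
Let $u=\I f$ with $f\ge0$ in $\Rn$. Suppose that $u$ is bounded and $f\le Au^p$ in $B=B_\rho(x_0)$. There is $\eps_0=\eps_0(n,\sigma,A)>0$ such that, if $\sup_Bu\cdot\int_Bf\le\eps_0$, then
\[
u(x_0)\le C(n,\sigma)\,J,\qquad J=\int_{\Rn}\frac{f(y)\,dy}{(\rho+|y-x_0|)^m}.
\]
\end{lemma}

\begin{proof}
For $x\in B$, put $s(x)=\rho-|x-x_0|$ and $B'=B_{s(x)/2}(x)$. Outside $B'$ we have $\rho+|y-x_0|\le5(\rho/s(x))|y-x|$. Inside $B'$ we use Lemma \ref{interp} and the identity $pm/n=1+2\sigma/n$. This gives
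\[
u(x)\le C(\rho/s(x))^mJ+C_A\,\eps_0^{2\sigma/n}\sup_{B'}u.
\]
Since $s\ge s(x)/2$ in $B'$, the finite number $S=\sup_B(s/\rho)^mu$ satisfies $S\le CJ+2^mC_A\eps_0^{2\sigma/n}S$. For small $\eps_0$ we conclude that $u(x_0)\le S\le2CJ$.
\end{proof}

\end{document}
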